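\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Homeo}{Homeo}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{The Automorphism Tower of the Generalized Thompson Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The automorphism group of the group $A_n$ of all $n$-adic piecewise linear homeomorphisms
of the real line is shown to be complete, for every $n\geq2$. This settles a problem left open
by Brin and Guzm\'an in 1998. More generally, it is proved that every isomorphism between two finite
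index subgroups of $\Aut(A_n)$ is the restriction of an inner automorphism. The same is
established for the automorphism groups of the generalized Thompson groups $F_n$,
$F_{n,\infty}$ and $T_{n,r}$. The main step is a characterization of the piecewise linear maps,
among the exotic ones, by their commutation with a family of marker automorphisms.
\end{abstract}

\noindent{\bf MSC 2020}: Primary 20F28, 20E36, Secondary 20F65, 37B10

\section{Introduction}

Take an integer $n\geq3$ and write real numbers in base $n$. Call the digits $0$ and $n-1$
{\em outer} and the remaining ones {\em middle}. Cutting an expansion after each middle digit
breaks it into {\em syllables}, each made of a word in the two outer digits, its {\em core}, and one
middle digit. Words in two letters correspond to dyadic rationals, so Thompson's group $F$ acts on
the cores. Now choose a finite string $m$ of syllables and an element $\gamma\in F$ fixing
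the cores which occur in $m$, and apply $\gamma$ to the core of every syllable preceded by $m$.
The result is a homeomorphism of $\R$ which respects the relation of having a common tail.
We ask which homeomorphisms commute, up to local changes of initial digits, with a power of each
of these maps. Theorem \ref{centralizer}, below, states this {\bf centralizer problem} precisely
and shows that only the obvious ones do.

The problem has its origin in group theory. Let $A_n$ be the group of increasing piecewise linear
homeomorphisms of $\R$ whose pieces have the form $x\mapsto n^kx+b$, with $k\in\Z$ and
$b\in\Z[1/n]$, and whose breakpoints form a closed discrete subset of $\R$ contained in $\Z[1/n]$.
Requiring that $b\in(n-1)\Z[1/n]$ gives a normal subgroup $B_n$ of index $n-1$. These two groups carry
the local structure of the generalized Thompson groups $F_n$, $F_{n,\infty}$ and $T_{n,r}$ of Brown,
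\cite{Brown}. Brin proved in \cite{Brin} that $\Out(A_2)$ has order two. For $n\geq3$, Brin and
Guzm\'an discovered in \cite{BG} that $\Out(A_n)$ and $\Out(B_n)$ contain copies of $F$ whose
non-trivial elements are {\em exotic}, that is, not piecewise linear. They also found that $\Aut(A_n)$ is a
subgroup of infinite index in $\Aut(B_n)$.

A group is {\em complete} if its center is trivial and all its automorphisms are inner. By a theorem
of Dyer and Formanek, \cite{DF}, the automorphism group of a non-abelian free group of finite rank
is complete. Brin and Guzm\'an proved the analogous result for $\Aut(B_n)$ but left the case
of $\Aut(A_n)$ open. They did not know even whether $\Aut(\Aut(A_n))$ is contained in $\Aut(B_n)$,
\cite[Section 0.1, Item II]{BG}. Automorphisms of the Higman--Thompson groups and of $T_{n,r}$ have
since been described by means of transducers, \cite{BCMNO,O}, but to the best of our knowledge
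this {\bf completeness problem} has remained unanswered.

We solve it in a stronger form. If $G$ is any of $A_n$, $B_n$, $F_n$, $F_{n,\infty}$ or $T_{n,r}$,
then every isomorphism between finite index subgroups of $\Aut(G)$ is conjugation by an element
of $\Aut(G)$. For free groups of rank at least three, the corresponding theorem is due to
Bridson and Wade, \cite{BW}. Standard arguments show that such an isomorphism is implemented by
a homeomorphism which normalizes $B_n$. This is enough for $B_n$ itself, and for $T_{n,r}$ when $r$ is
coprime to $n-1$. The difficulty lies in recognizing $A_n$ among its infinitely many conjugates in
$\Aut(B_n)$, and this is where the centralizer problem enters. We do not determine
the automorphisms of $\Out(A_n)$.

Several of our tools have a long history. Marker automorphisms are a basic device of symbolic dynamics,
\cite{BLR}. Their order preserving version used here extends the copies of $F$ found in \cite{BG,O}, and it
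is close to Salo's embeddings of Thompson's group $V$ into mapping class groups of subshifts,
\cite{Salo}. Theorem \ref{centralizer} is a relative of Ryan's theorem, \cite{Ryan}. Detecting
an automorphism by its action on periodic orbits goes back to Boyle and Krieger, \cite{BK}; see
\cite{BC} for flow equivalences. The passage from periodic data to linearity follows
ideas of Liv\v{s}ic, \cite{L}, and of Shub and Sullivan, \cite{SS}.

The paper is arranged in the following way. Section 2 contains notation and the standard
facts which reduce our questions to statements about homeomorphisms. In section 3, we construct the
marker automorphisms, Proposition \ref{marker}. In section 4, we use them to recognize a large
family of orbits of rational numbers, Proposition \ref{orbits}. In section 5, we solve the centralizer
problem, Theorem \ref{centralizer}. The main results, Theorem \ref{main} and Corollary
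\ref{complete}, are proved in section 6.

\section{Notation and preliminaries}

We fix $n\geq2$ and write $\Lambda=\Z[1/n]$, $A=A_n$, $B=B_n$ and $t_b(x)=x+b$. Maps are composed
from right to left. The commutator subgroup of a group $G$ is denoted $G'$. If $G\leq\Homeo(X)$,
then $N(G)$ is the normalizer of $G$ in $\Homeo(X)$.

All pieces $x\mapsto n^kx+b$ of an element of $A$ have the same class of $b$ in
$\Lambda/(n-1)\Lambda=\Z/(n-1)\Z$. This defines a homomorphism $\rho$ from $A$ onto $\Z/(n-1)\Z$,
with kernel $B$. For a positive divisor $d$ of $n-1$ and an integer $r\geq1$ we consider the following groups.
\begin{itemize}
\item $A_{n,d}$ consists of those $a\in A$ for which $\rho(a)$ is divisible by $d$. Thus
$A_{n,1}=A$ and $A_{n,n-1}=B$.
\item $E_{n,d}$ consists of those $a\in A_{n,d}$ which agree with a power of $t_d$ near each end
of $\R$. The groups $E_{n,1}$ and $E_{n,n-1}$ are called $F_n$ and $F_{n,\infty}$ in \cite{BG}.
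\item $T_{n,r}$ consists of those homeomorphisms of $S_r=\R/r\Z$ whose lifts to $\R$ lie in $A$.
\end{itemize}
We refer to all of them as the {\em standard groups}. The space $\R$ or $S_r$ on which such a group acts
is denoted $X$.

For $q\in\Z$ and an infinite sequence $\xi$ of digits, $q.\xi$ stands for
$q+\sum_i\xi_in^{-i}$. If $w$ is a word of length $|w|=k$, then the numbers $q.w\xi$ fill an
interval $I(q,w)$, called a {\em standard interval of level $k$}. Its {\em residue} is the class modulo
$n-1$ of $q$ plus the sum of the digits of $w$. The map $q.w\xi\mapsto q'.w'\xi$ is the restriction of an
affine element of $A$, on which $\rho$ equals the difference of the two residues. Conversely, an affine
element of $A$ takes all short enough standard intervals onto standard intervals. Hence two points
outside $\Lambda$ lie in the same $A_{n,d}$-orbit if and only if they can be written as $q.w\xi$ and
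$q'.w'\xi$, with residues congruent modulo $d$.

Consider the group of germs at $x$ of those elements of $B$ which fix $x$. It is isomorphic to $\Z^2$
if $x\in\Lambda$, the two one-sided slopes being arbitrary powers of $n$. It is infinite cyclic for
any other rational $x$, and it is trivial for irrational $x$. Therefore
\begin{equation}\label{types}
\varphi(\Lambda)=\Lambda \quad\text{and}\quad \varphi(\mathbb Q)=\mathbb Q
\qquad\text{for all } \varphi\in N(B).
\end{equation}

By an open interval of $X$ we mean an open subset $U$ homeomorphic to $\R$. In the case of the circle
we identify it with one of its lifts. Let $K_U$ be the group of elements of $A$ with compact support in $U$,
regarded as homeomorphisms of $X$. If $G$ is any standard group acting on $X$, then $K_U$ is exactly the set
of elements of $G$ with compact support in $U$. We denote by $D(X)$ the group generated by all the $K_U'$.
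The next two lemmas are standard, and the second one is an argument of Higman, \cite{H}.

\begin{lemma}\label{extension}
Let $U$ be an open interval and $J\subset U$ a compact interval. If $b\in B$ and $b(J)\subset U$, then
$b$ agrees on $J$ with an element of $K_U'$. In particular, $K_U'$ can move $J$ into any non-empty
open subset of $U$.
\end{lemma}
\begin{proof}
We may assume that the endpoints of $J$ are in $\Lambda$. Two intervals with endpoints in $\Lambda$ and
lengths congruent modulo $(n-1)\Lambda$ can be mapped one onto the other by an element of $A$,
\cite[Lemma 1.2.1 and its proof]{BG}. Since $b(x)-x\in(n-1)\Lambda$ for $x\in\Lambda$, the map $b|_J$
extends to some $k\in K_U$. Applying this to affine contractions in $B$, we see that $K_U$ moves any
compact subinterval of $U$ into any non-empty open subset. So there is a $g\in K_U$ which moves the support of $k$
off $J$, and then $kgk^{-1}g^{-1}$ agrees with $b$ on $J$.
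\end{proof}

\begin{lemma}\label{monolith}
Let $G$ be a standard group acting on $X$, and let $\Gamma$ have finite index in $N(G)$. Then $D(X)$ is
the smallest non-trivial normal subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
Let $M\leq\Homeo(X)$, let $g\in M$, and let $I$ be an open interval with $g(I)\cap I=\emptyset$.
If a group $L$ is supported in $I$ and normalizes $M$, then $L'\subseteq M$. Indeed, for $a,b\in L$
the element $c=aga^{-1}g^{-1}$ lies in $M$, and $[a,b]=[c,b]$.

By Lemma \ref{extension}, the group $K_U'$ is not abelian. Taking $M=K_U''$, we get $K_I'\subseteq K_U''$
for some $I\subset U$. Any two elements of $K_U$ can be simultaneously conjugated into $K_I$, and
so $K_U''=K_U'$.

Now let $M\neq1$ be normalized by $D(X)$. Then $M$ contains $K_I''=K_I'$ for some $I$. Since $D(X)$
moves every compact interval of $X$ into $I$, it follows that $D(X)\subseteq M$. Applied to the intersection of
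the conjugates of $\Gamma$ in $N(G)$, this gives $D(X)\subseteq\Gamma$. It then applies to every
non-trivial normal subgroup of $\Gamma$. Finally, $N(G)$ permutes the groups $K_U$ and hence normalizes $D(X)$.
\end{proof}

We will use Rubin's theorem, \cite{Ru}, in the following form. For $i=1,2$, let $X_i$ be a locally compact
Hausdorff space without isolated points and let $\Gamma_i\leq\Homeo(X_i)$. Assume that for each open
$U\subseteq X_i$ and each $x\in U$, the orbit of $x$ under the elements of $\Gamma_i$ supported in $U$ is
somewhere dense. Then every isomorphism $\Gamma_1\to\Gamma_2$ is conjugation by a unique homeomorphism
$X_1\to X_2$. By Lemma \ref{extension}, the hypothesis holds for all groups containing $D(X)$. In
particular, we may identify $\Aut(G)$ with $N(G)$ for each standard group $G$.

For $H\leq\Homeo(\R)$, let $[H]$ be the group of homeomorphisms which agree near each point with some
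element of $H$. Clearly, $N(H)\subseteq N([H])$. For $H\leq\Homeo(S_r)$, we denote by $\widetilde H$
the group of all lifts of its elements to $\R$.

\begin{lemma}\label{germs}
We have $[D(\R)]=B$, $[E_{n,d}]=A_{n,d}$, $[\widetilde{T_{n,r}}]=A$ and
$[\widetilde{D(S_r)}]=A_{n,e}$, where $e=\gcd(r,n-1)$. Furthermore, $N(A_{n,d})\subseteq N(B)$.
\end{lemma}
\begin{proof}
Note that $[A_{n,d}]=A_{n,d}$. The first equality follows from Lemma \ref{extension}, and the second
one holds because $A_{n,d}$ is generated by $B$ and $t_d$.

Let $H=\widetilde{D(S_r)}\cap B$. This group contains the $r$-periodic extension of each element
of $K_U'$, for every interval $U$ of length $r$. Hence its orbits are dense in $\R$. Given $b\in B$ and $x\in\R$,
choose $g_1,g_2\in H$ with $g_1(x)$ and $g_2b(x)$ in $(0,r)$. By Lemma \ref{extension}, $g_2bg_1^{-1}$
agrees near $g_1(x)$ with an element of $H$. Thus $[H]=B$. Now $\widetilde{D(S_r)}$ is generated by
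$H$ and $t_r$, while $\widetilde{T_{n,r}}$ contains $H$ and $t_1$. This gives the remaining two equalities.

Finally, $N(A_{n,d})$ normalizes $D(\R)$, and therefore also $[D(\R)]=B$.
\end{proof}

\section{The marker automorphisms}

Throughout sections 3, 4 and 5 we assume that $n\geq3$ and fix a positive divisor $d$ of $n-1$.
Put $z=n-1$. A {\em syllable} is a word $uj$, where the {\em core} $u$ is a possibly empty word in $0$ and $z$,
and $1\leq j\leq n-2$. Each infinite sequence of digits is, in exactly one way, either an infinite product of
syllables, or a finite product followed by a {\em terminal part} in $\{0,z\}^\N$.

We identify a core $u$ with the dyadic rational having binary expansion $0.\bar u1$, where $\bar u$ is
obtained from $u$ by writing $1$ for $z$. In the same way we identify terminal parts with infinite binary
sequences. Then Thompson's group $F$ acts on the terminal parts, on the cores, and on the syllables by
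$\gamma(uj)=\gamma(u)j$. We need three properties of this action.
\begin{description}
\item{(F1)} It preserves the lexicographic order on the set of all syllables and terminal parts. Indeed, the
syllables with core $u$ fill the gap between $u0zz\cdots$ and $uz00\cdots$, and these two sequences correspond to
the two binary expansions of $0.\bar u1$.
\item{(F2)} For $\gamma\in F$ and all large $R$, each core $p$ of length $R$ has a partner $p'$ such that
$\gamma(pv)=p'v$ for all finite or infinite words $v$ in $0$ and $z$.
\item{(F3)} Given a core $u$ and finitely many other cores, some $\gamma\in F$ moves $u$ and fixes the
others. If $\gamma$ moves $u$, then the cores $\gamma^k(u)$, $k\in\Z$, are all distinct.
\end{description}

In an expansion $q.\xi$, we define the {\em label} of a syllable, or of the terminal part, as the class
modulo $d$ of $q$ plus the sum of all earlier digits. Since $d$ divides $z$, the labels do not depend on
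the cores. A {\bf marker} is a pair $(m,e)$, where $m$ is a finite, possibly empty, string of
syllables and $e\in\Z/d\Z$. A syllable or a terminal part is {\em marked} if it has label $e$ and the
syllables immediately before it form the string $m$.

Let $\gamma\in F$ fix all the cores occurring in $m$. We define a transformation $h=h_{m,e,\gamma}$ of
expansions by keeping $q$ and applying $\gamma$, simultaneously, to all marked syllables and to the
terminal part if it is marked. We call $h$ a {\bf marker automorphism} of $A_{n,d}$. The name is justified
by the next proposition.

\begin{proposition}\label{marker}
The transformation $h$ induces an increasing homeomorphism of $\R$ which commutes with $t_d$ and normalizes
both $A_{n,d}$ and $B$. Moreover, $h^k=h_{m,e,\gamma^k}$ for all $k\in\Z$.
\end{proposition}
\begin{proof}
As $\gamma$ permutes the syllables and fixes those of $m$, the transformation $h$ neither creates nor destroys
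an occurrence of $m$. It does not change labels either, so it preserves the marked positions. Hence
$h$ is bijective and the formula for $h^k$ holds. Two different expansions with the same $q$ agree up to
some syllable or terminal part, which is marked in both or in neither. So $h$ preserves the lexicographic
order, by (F1). It follows that $h$ takes pairs of adjacent sequences to such pairs, and it induces an increasing
bijection of each interval $[q,q+1]$. Thus $h\in\Homeo(\R)$ and $h(\Lambda)=\Lambda$. Clearly, $ht_d=t_dh$.

Let $a\in A_{n,d}$ and $x\in\R$, and choose an expansion of $x$. Take $R$ as in (F2) and greater than the
lengths of the cores in $m$. For any long enough initial segment $q.w$ of the expansion, $a$ acts on $I(q,w)$
by $q.w\xi\mapsto q'.w'\xi$, with the two residues congruent modulo $d$. Lengthening $w$, we may
arrange that $w$ and $w'$ have a common suffix of one of the following two kinds:

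\smallskip\noindent
(i) a middle digit followed by as many syllables as there are in $m$,

\smallskip\noindent
(ii) $R$ outer digits.

\smallskip\noindent
In case (i), the marks inside $\xi$ are the same for $q.w\xi$ and $q'.w'\xi$. In case (ii), the syllable or
terminal part containing the common suffix is too long to occur in $m$. So all later marks are again the
same for both expansions. That syllable or terminal part may itself be marked, but then $\gamma$ only
replaces its first $R$ digits, and these lie in $w$ or $w'$, respectively. Thus in both cases there are a map
$\tau$ of sequences and words $\hat w$, $\hat w'$, with the same middle digits as $w$, $w'$, such that
$$ h(q.w\xi)=q.\hat w\,\tau(\xi) \quad\text{and}\quad h(q'.w'\xi)=q'.\hat w'\,\tau(\xi)
\qquad\text{for all }\xi. $$
Consequently, on $h(I(q,w))$ the map $hah^{-1}$ agrees with $q.\hat w\eta\mapsto q'.\hat w'\eta$.
This is an affine element of $A$ on which $\rho$ takes the value $\rho(a)$.

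If $x\notin\Lambda$, then $h(I(q,w))$ is a neighbourhood of $h(x)$. If $x\in\Lambda$, then the two expansions of
$x$ give the two one-sided neighbourhoods of $h(x)\in\Lambda$. Hence $hah^{-1}\in A$ and
$\rho(hah^{-1})=\rho(a)$. The same argument applies to $h^{-1}$.
\end{proof}

\begin{example}
\rm Let $n=3$ and $d=1$, let $m$ be empty, and let $\gamma$ be given by the prefix replacements
$00\mapsto0$, $02\mapsto20$, $2\mapsto22$. Then $\gamma$ takes the empty core to $2$, and so $h$ acts by
$$ \tfrac12=0.111\cdots \;\longmapsto\; \tfrac78=0.2121\cdots \;\longmapsto\;
\tfrac{25}{26}=0.221221\cdots \;\longmapsto\;\cdots . $$
These points lie in pairwise distinct $A_3$-orbits.
\end{example}

\section{The action on the rational orbits}

We say that $\varphi\in N(B)$ {\em almost commutes} with $h\in N(B)$ if, for some $k\geq1$, the images of
$\varphi$ and $h^k$ in $N(B)/B$ commute. In this section, we show that a map which almost commutes with all
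marker automorphisms has to preserve many orbits. We say that a point $x$ is {\em $h$-recurrent} if
$h^k(x)\in Bx$ for some $k\geq1$. Since $N(B)/B$ acts on the set of $B$-orbits, we have the following:
if $\varphi$ almost commutes with $h$, then
\begin{equation}\label{recurrence}
x \text{ is $h$-recurrent} \;\Longleftrightarrow\; \varphi(x) \text{ is $h$-recurrent}.
\end{equation}

\begin{lemma}\label{recurrent}
Let $h=h_{m,e,\gamma}$ and $x\in\mathbb Q\setminus\Lambda$. Then $x$ is $h$-recurrent if and only if
$h$ changes only finitely many syllables of $x$.
\end{lemma}
\begin{proof}
If finitely many syllables are changed, then by (F2) the expansion of $h(x)$ arises from that of $x$ by
replacing an initial segment with another one having the same middle digits. Thus $h(x)\in Bx$.

Suppose that infinitely many syllables are changed. The expansion of $x$ is eventually periodic, so it
contains only finitely many different cores. One of them, say $u$, is moved by $\gamma$ and belongs to
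infinitely many marked syllables. Then $\gamma^k(u)$ occurs infinitely often in $h^k(x)$. If
$h^k(x)\in Bx$, then $h^{jk}(x)\in Bx$ for all $j\geq1$, and all the cores $\gamma^{jk}(u)$ occur in $x$.
This contradicts (F3).
\end{proof}

We call a point {\em special} if it has the form $x=q.WWW\cdots$, where
\begin{description}
\item{(S1)} $W=v\,s\,t$ for a possibly empty string of syllables $v$ and two syllables $s$, $t$, and
neither the core of $s$ nor the core of $t$ is the core of any other syllable of $W$, and
\item{(S2)} the sum of the digits of $W$ is divisible by $n-1$.
\end{description}
By (S1), the least period of the expansion is $|W|$. So an element of $A$ fixing $x$ has at $x$ a slope
which is a power of $n^{|W|}$. By (S2), the affine map with slope $n^{|W|}$ fixing $x$ lies in $B$.
As $B$ is normal in $A$, we obtain the following fact.
\begin{description}
\item{(S3)} At each point of the $A$-orbit of $x$, the stabilizers in $A$ and in $B$ have the same
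group of germs, and it is generated by the germ of slope $n^{|W|}$.
\end{description}

\begin{proposition}\label{orbits}
Suppose that $\varphi\in N(B)$ almost commutes with every marker automorphism of $A_{n,d}$. Then
$\varphi(x)\in A_{n,d}\,x$ for each special point $x$.
\end{proposition}
\begin{proof}
By (\ref{types}), $y=\varphi(x)$ lies in $\mathbb Q\setminus\Lambda$. Let $(m,e)$ be a marker, and let $u$
be a core which does not occur in $m$. We say that $(m,e,u)$ {\em recurs} in a point if infinitely many of its
syllables are marked and have core $u$. By (F3), there is a $\gamma$ which moves $u$ and fixes every other
core occurring in $m$, $x$ or $y$. Applying Lemma \ref{recurrent} and (\ref{recurrence}) to $h_{m,e,\gamma}$,
we see that
\begin{equation}\label{same}
(m,e,u)\text{ recurs in }x \;\Longleftrightarrow\; (m,e,u)\text{ recurs in }y.
\end{equation}

Let $u_s$ and $u_t$ be the cores of $s$ and $t$. By (\ref{same}) with $m$ empty, both of them occur infinitely
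often in $y$. In the periodic part of $y$, take a syllable with core $u_s$. Let $m$ be the string which
begins with this syllable and stops just before the next syllable with core $u_t$. Then $(m,e,u_t)$
recurs in $y$ for some $e$, and hence in $x$. As $m$ does not contain the core $u_t$, it is a final
segment of the string $vs$. As it begins with the core $u_s$, we get $m=s$ by (S1).

Likewise, take a syllable with core $u_t$ in the periodic part of $y$, and let $m$ begin with it and stop
just before the next syllable with core $u_s$. Then $m$ is a final segment of $tv$ beginning with the
core $u_t$, and so $m=tv$. Therefore the expansion of $y$ ends in $WWW\cdots$.

By (S2), all occurrences of $t$ in $x$ have the same label. By (\ref{same}) with $m$ empty, infinitely many
occurrences of $t$ in $y$ have that label as well. Thus $x$ and $y$ have a common tail, with residues
congruent modulo $d$.
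\end{proof}

\section{The centralizer problem}

Now we pass from the information about orbits to the local form of $\varphi$.

\begin{lemma}\label{affine}
Let $\varphi\in N(B)$ satisfy $\varphi(x)\in Ax$ for each special point $x$. Then $\varphi$ is
affine on some interval.
\end{lemma}
\begin{proof}
In this proof, standard intervals are taken without their right endpoints. Let $\mu$ be multiplication
by $n$ modulo $n-1$, as a map of $[0,n-1)$ into itself. On each standard interval of level $1$, it agrees with an
affine map $\beta\in B$. The conjugate $\varphi\beta\varphi^{-1}$ lies in $B$, and by (\ref{types}) its
breakpoints are images under $\varphi$ of points of $\Lambda$. So there is an $\ell\geq1$ such that
$\varphi\mu\varphi^{-1}$ is affine on $\varphi(J)$ for each standard $J\subset[0,n-1)$ of level $\ell$.
Write its slope as $n^{1+c(y)}$, where $y\in J$. Then $c(y)$ depends only on the integer part and the first $\ell$
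digits of $y$. Put
$$ c_k(y)=c(y)+c(\mu y)+\cdots+c(\mu^{k-1}y). $$
If $I\subset[0,n-1)$ is standard of level $k+\ell$ and $y\in I$, then $\mu^k(I)$ is standard of level $\ell$ and
\begin{equation}\label{renorm}
\varphi\circ\mu^k=\alpha\circ\varphi \quad\text{on } I,\qquad
\text{where $\alpha$ is affine of slope } n^{k+c_k(y)}.
\end{equation}

Firstly, $c(y)=0$ whenever the first $\ell$ digits of $y$ vanish. Indeed, let $q$ be the integer part of $y$.
The right-hand germs at $q$ of elements of $B$ fixing $q$ form an infinite cyclic group, and $\mu$ gives its
repelling generator. Conjugation by $\varphi$ takes it to the repelling generator of a one-sided group of
germs at $\varphi(q)\in\Lambda$, which has slope $n$.

Secondly, $c_{|W|}(x)=0$ for each special point $x=q.WW\cdots$ in $[0,n-1)$. Indeed, $\mu^{|W|}$ fixes $x$
by (S2), and it gives the repelling generator of the group of germs at $x$ by (S3). Its conjugate is the repelling
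generator at $\varphi(x)\in Ax$, which has slope $n^{|W|}$, again by (S3).

Thirdly, the functions $c_k$ are uniformly bounded. Given $y$ and $k$, let $I(q,w)$ be the standard
interval of level $k+\ell$ containing $y$. Put
$$ W=w\,1^a\,0^b1\,0^{b+1}1, $$
where $b>|w|$, and $1\leq a\leq n-1$ is chosen so that (S2) holds. Then $x=q.WW\cdots$ is special,
with $s=0^b1$ and $t=0^{b+1}1$. The first $k$ terms of the vanishing sum $c_{|W|}(x)$ add up to $c_k(y)$.
All but at most $3\ell+a$ of the remaining terms are values of $c$ at points whose first $\ell$ digits vanish.
Hence
$$ |c_k(y)|\leq(3\ell+n)\max|c|. $$

It now follows from (\ref{renorm}) that the ratio of the length of $\varphi(I)$ to the length of $I$ is bounded away
from zero, over all standard $I\subset[0,n-1)$. Being monotone, $\varphi$ has a finite derivative at some
point $y_0\in(0,n-1)$, and this derivative is therefore non-zero. For a standard interval $I$ with endpoints
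$y_1<y_2$, define
$$ \varphi_I(\theta)=\frac{\varphi(y_1+\theta(y_2-y_1))-\varphi(y_1)}{\varphi(y_2)-\varphi(y_1)},
\qquad 0\leq\theta\leq1. $$
As $I$ shrinks to $y_0$, the maps $\varphi_I$ converge to the identity. On the other hand, (\ref{renorm}) gives
$\varphi_I=\varphi_{\mu^k(I)}$, so there are only finitely many of these maps. Thus one of them is the identity.
\end{proof}

\begin{theorem}\label{centralizer}
Let $n\geq3$ and $\varphi\in N(B)$. Then $\varphi\in A_{n,d}$ if and only if $\varphi$ almost commutes with
every marker automorphism of $A_{n,d}$.
\end{theorem}
\begin{proof}
Each element of $N(A_{n,d})$ acts by conjugation on the finite group $A_{n,d}/B$, and so a power of it acts
trivially. This proves the `only if' part.

Conversely, suppose that $\varphi$ almost commutes with every marker automorphism. By Proposition
\ref{orbits} and Lemma \ref{affine}, we have $\varphi(y)=\lambda y+\kappa$ on some open interval $I$. By
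(\ref{types}), both $\lambda$ and $\kappa$ lie in $\Lambda$. Choose $j$ so that $\lambda_0=n^j\lambda$ is an integer.
We claim that $\lambda_0$ is a power of $n$.

Take $k\geq3$ with $|\lambda_0|(2n-2)<n^{k-1}-1$. Let $W$ consist of $k-2$ zeros followed by the digits $1$
and $n-2$. Then
$$ x=0.WW\cdots=\frac{2n-2}{n^k-1} $$
is special. Pick a point $x'\in I$ with $x'-x\in(n-1)\Lambda$. Since $x'\in Bx$ and $\varphi$ normalizes $B$,
Proposition \ref{orbits} gives $\lambda x'+\kappa\in A_{n,d}\,x$. Hence $\lambda_0x-n^ix\in\Lambda$ for some $i$,
which we may take in the range $0\leq i<k$. That is,
$$ \lambda_0(2n-2)\equiv n^i(2n-2) \pmod{n^k-1}. $$
The least positive residue of the right-hand side is $n^i(2n-2)$ for $i\leq k-2$, and it is
$(n-2)n^{k-1}+1$ for $i=k-1$. In either case it is smaller than $(n-1)n^{k-1}$. By the choice of $k$, it must
equal $\lambda_0(2n-2)$, and the case $i=k-1$ is impossible. So $\lambda_0=n^i$, as claimed.

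Thus $\varphi$ agrees on $I$ with an affine map $a\in A$. We have $a(x')\in A_{n,d}\,x'$, while the stabilizer
of $x'$ in $A$ lies in $B$ by (S3). Hence $a\in A_{n,d}$.

Finally, $\psi=a^{-1}\varphi$ normalizes $B$ and is the identity on $I$. Given $y\in\R$, choose $b\in B$ with
$b(y)\in I$. Then $\psi=(\psi b^{-1}\psi^{-1})\,\psi\,b$ agrees near $y$ with $(\psi b^{-1}\psi^{-1})\,b\in B$.
So $\psi\in[B]=B$, and $\varphi\in A_{n,d}$.
\end{proof}

\section{The completeness}

We return to an arbitrary $n\geq2$.

\begin{theorem}\label{main}
Let $G$ be one of the groups $A_{n,d}$, $E_{n,d}$ or $T_{n,r}$. Then every isomorphism $\Gamma_1\to\Gamma_2$
between finite index subgroups of $\Aut(G)$ is conjugation by a unique element of $\Aut(G)$.
\end{theorem}
\begin{proof}
We identify $\Aut(G)$ with $N(G)$. By Lemma \ref{monolith} and Rubin's theorem, the isomorphism is
conjugation by a unique $f\in\Homeo(X)$, and $f$ normalizes $D(X)$. We have to show that $f\in N(G)$.

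If $G=T_{n,r}$, then we put $d=1$ and replace $f$ by a lift, and $G$, $N(G)$, $\Gamma_1$, $\Gamma_2$ by their groups
of lifts. Then in all cases Lemma \ref{germs} gives
$$ f\in N(B) \qquad\text{and}\qquad \Gamma_1,\Gamma_2\subseteq N(A_{n,d}). $$
We claim that
\begin{equation}\label{claim}
f\in N(A_{n,d}).
\end{equation}
For $n=2$ this is clear, since then $A_{n,d}=B$. Let $n\geq3$, let $a\in A_{n,d}$, and let $h$ be a marker
automorphism of $A_{n,d}$. As $h$ normalizes $A_{n,d}$ and commutes with $t_d$, it induces an automorphism of
the given standard group. Hence $h^k\in\Gamma_2$ for some $k\geq1$, and $g=f^{-1}h^kf$ lies in
$\Gamma_1\subseteq N(A_{n,d})$. A power of $g$ acts trivially on the finite group $A_{n,d}/B$, and so $a$ almost
commutes with $g$. Conjugating by $f\in N(B)$, we see that $faf^{-1}$ almost commutes with $h$. By
Theorem \ref{centralizer}, $faf^{-1}\in A_{n,d}$. The same argument applies to $f^{-1}$, and (\ref{claim}) follows.

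This completes the proof for $A_{n,d}$. It does so for $T_{n,r}$ as well, since this group consists of all circle
homeomorphisms with lifts in $A$.

It remains to consider $G=E_{n,d}$. The germs of $G$ at either end of $\R$ form a cyclic group generated by
$t_d$. So each increasing element of $N(G)$ commutes with $t_d$ near both ends. It follows that
$\varphi=ft_df^{-1}$ commutes near both ends with each increasing element of $\Gamma_2$. One such element is
$t_{jd}$, for some $j\geq1$. Hence $\varphi$ agrees near $+\infty$ with a homeomorphism $\varphi_0$ of $\R$
which commutes with $t_{jd}$.

For $y\in\Lambda$, let $p\in B$ commute with $t_d$ and have $y+d\Z$ as its set of fixed points. For example, on
$[y,y+d]$ we may give $p$ slope $n$ on an initial interval of length $n^{-2}$, slope $n^{-1}$ on a final
interval of length $n^{-1}$, and slope $1$ in between. Then $p\in N(G)$, and so $p^i\in\Gamma_2$ for some $i\geq1$.
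The maps $\varphi_0$ and $p^i$ commute near $+\infty$, and thus everywhere by periodicity. Therefore
$\varphi_0(y)\in y+d\Z$. As $\Lambda$ is dense, $\varphi_0$ is a power of $t_d$. The same holds at $-\infty$, and
so $\varphi\in G$ by (\ref{claim}).

Now, for any $a\in G$ the map $faf^{-1}$ lies in $A_{n,d}$ and agrees near each end with a power of $\varphi$.
Thus $fGf^{-1}\subseteq G$. By symmetry, $f\in N(G)$.
\end{proof}

Taking $\Gamma_1=\Gamma_2=\Aut(G)$, we obtain the solution of the problem of Brin and Guzm\'an.

\begin{corollary}\label{complete}
For all $n\geq2$ and $r\geq1$, the groups $\Aut(A_n)$, $\Aut(F_n)$, $\Aut(F_{n,\infty})$ and $\Aut(T_{n,r})$ are
complete, and each of them is its own abstract commensurator. In particular,
$\Aut(\Aut(A_n))=\Aut(A_n)\subseteq\Aut(B_n)$.
\end{corollary}

Our last result strengthens the fact, proved in \cite{BG}, that $\Aut(A_n)$ has infinite index in $\Aut(B_n)$
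for $n\geq3$.

\begin{corollary}
The groups $\Aut(A_{n,d})$ and $\Aut(A_{n',d'})$ have isomorphic subgroups of finite index only if $n=n'$ and $d=d'$.
\end{corollary}
\begin{proof}
By Lemmas \ref{monolith} and \ref{germs} and Rubin's theorem, such an isomorphism is conjugation by a
homeomorphism $f$ with $fB_nf^{-1}=B_{n'}$. The points with non-cyclic group of germs form $n-1$ orbits
of $B_n$, namely the cosets of $(n-1)\Lambda$ in $\Lambda$. Hence $n=n'$. The proof of (\ref{claim}), applied to
$f$ and $f^{-1}$, now gives $fA_{n,d}f^{-1}=A_{n,d'}$. Comparing the indices of $B$ in these two groups, we get $d=d'$.
\end{proof}

\end{document}
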